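\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Repu}{\mathrm{Rep}^{\mathrm u}}
\newcommand{\bk}[1]{\langle{#1}\rangle}
\newcommand{\im}{\mathbf{i}}
\newcommand{\bend}{\mathfrak b}
\numberwithin{equation}{section}

\title{Quotient inner products and extensions of completely unitary vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
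\maketitle

\begin{abstract}
We give a short algebraic proof of Gui's theorem that a CFT-type unitary extension $U$ of a completely unitary vertex operator algebra $V$ is completely unitary. Every $U$-module $W$ is a quotient of $U\boxtimes_VW$, and every fusion product over $U$ is a quotient of the fusion product over $V$. We show that the first quotient inner product is $U$-invariant, and that the second is a positive multiple of the invariant sesquilinear form of $U$. The proof uses no Q-systems, no rigidity and no analytic estimates. The regularity of $U$, the Q-system property, and the equivalence of $\Repu(U)$ with the category of unitary modules of the Q-system are obtained as consequences.
\end{abstract}

\section{Introduction}

The modules of a regular, self-dual, CFT-type vertex operator algebra (VOA) form a modular tensor category \cite{Hua08}. If the VOA is unitary, two positivity statements are needed to make this category unitary, one about modules and one about their fusion products. This paper gives a direct proof that both statements pass from a VOA to its unitary conformal extensions.

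\subsubsection*{Complete unitarity of unitary VOA extensions}

Following \cite{Gui22}, a CFT-type regular VOA $V$ is \textbf{completely unitary} if
\begin{itemize}
\item $V$ is unitary,
\item every $V$-module is unitarizable, and
\item the invariant sesquilinear form $\Lambda$ of \cite{Gui19b} is positive definite on the fusion product of any two unitary $V$-modules.
\end{itemize}
In this case the category $\Repu(V)$ of unitary $V$-modules is a unitary modular tensor category \cite[theorem 7.9]{Gui19b}. We reprove the two main theorems of \cite{Gui22} (theorems 0.2 and 0.3 there, which together form theorem 3.30).

\begin{thm}\label{main}
Every CFT-type unitary extension $U$ of a CFT-type, regular, completely unitary VOA $V$ is regular and completely unitary.
\end{thm}

\begin{thm}\label{main2}
For such $V\subset U$, the algebra $A_U$ in $\Repu(V)$ defined by $U$ is a Q-system. Regarding $U$-modules as $A_U$-modules identifies $\Repu(U)$ and $\Repu(A_U)$ as unitary modular tensor categories.
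\end{thm}

The proof in \cite{Gui22} has three stages. Conjugate intertwining operators and standard evaluations are used to show that $A_U$ is a Q-system. The $C^*$-tensor category of its bimodules is then constructed. Finally, the inner products of that category are compared with $\Lambda$. The regularity of $U$ is quoted from work of McRae; see \cite[theorem 4.10]{CMSY24} for a general statement. Carpi--Gaudio--Giorgetti--Hillier \cite{CGGH23} later showed that simple CFT-type extensions of $V$ are automatically unitary, and they rely on \cite{Gui22} for complete unitarity.

A second route is now available. The preprint \cite{OA26} shows that every simple unitary strongly rational VOA is completely unitary, which gives theorem \ref{main} once $U$ is known to be regular. That result is much more general than ours. Its proof goes through energy bounds, the construction of a conformal net, the integration of modules, and permutation orbifolds. Dong--Ren--Xu--Zhu \cite{DRXZ26} give another proof of the unitarizability of modules, by a limiting argument. We use none of these results.

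Our method is to solve the equation defining $\Lambda$, with no candidate constructed beforehand. Give $W_i\boxtimes_UW_j$ an arbitrary unitary structure and write its invariant form as $\bk{T\cdot|\cdot}$. Let $\pi:W_i\boxtimes_VW_j\to W_i\boxtimes_UW_j$ be the canonical surjection, and let $\rho_i:W_i\boxtimes_VU\to W_i$ be the right action of $U$. A few lines of computation turn the defining equation into
\begin{align*}
\pi\pi^*T\pi=\pi(\rho_i\rho_i^*\otimes\id_j).
\end{align*}
The case $W_j=U$ shows that $\rho_i\rho_i^*$ is a positive scalar when $W_i$ is irreducible. The general case then says that $T$ is a positive multiple of $(\pi\pi^*)^{-1}$. This replaces all three stages above. The proof of theorem \ref{main} needs only the monoidal structure of Huang--Lepowsky and the definition of $\Lambda$; even the unitarity of the associativity isomorphisms is not used.

Some ingredients are borrowed, although we prove each of them here. Lemma \ref{bend} is a form of \cite[theorem 1.11]{Gui22}. The use of $\lambda\lambda^*$ to correct the inner product of a module with action $\lambda$ comes from \cite[lemma 3.22]{BKLR15}; see also \cite[section 2.5]{Gui22}. There it is applied to an algebra already known to be a Q-system. The right hand side of \eqref{key} is the morphism from which tensor products over a Q-system are built in \cite[section 3.7]{BKLR15} and \cite[section 3.1]{Gui22}. The passage from \eqref{T} to \eqref{key} reverses the last step of the proof of \cite[theorem 3.29]{Gui22}. What we add is that \eqref{key} can be obtained first, with $T$ unknown, and that it forces $T$ to be positive.

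\subsubsection*{Outline of the paper}

Chapter 1 recalls the definitions and relates the adjoint of an intertwining operator to the adjoint of a morphism. In chapter 2 we show that $U$-modules are unitarizable and deduce that $U$ is regular. Section 3.1 proves the positivity of $\Lambda$ and completes the proof of theorem \ref{main}. Theorem \ref{main2} is proved in section 3.2.

\section{Intertwining operators and invariant forms}

\subsection{Fusion products and fusion relations}

All VOAs are of CFT type, with vacuum $\Omega$. A module $(W_i,Y_i)$ is an ordinary module: $L_0$ is diagonalizable, with finite-dimensional eigenspaces and spectrum bounded below. Its contragredient is $W_{\ovl i}$ and its identity map is $\id_i$. A VOA is \textbf{regular} if every weak module is a direct sum of irreducible ordinary modules. This is equivalent to being rational and $C_2$-cofinite \cite{DLM97,Li99,ABD04}.

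Let $V$ be regular. It has a finite set $\{W_t:t\in\mc E\}$ of representatives of irreducible modules, and the spaces $\mc V\binom k{i~j}$ of intertwining operators are finite-dimensional. We use the following description of the tensor category $\Rep(V)$ \cite{HL95,Hua95,Hua05}, suppressing the associativity and unit isomorphisms as usual. Throughout, $z$ and $\zeta$ are positive real numbers with argument $0$, and $0<z-\zeta<\zeta<z$ when both appear.

\begin{itemize}
\item The \textbf{fusion product} $W_i\boxtimes W_j$ carries a universal intertwining operator $\mc L_{i,j}$ of type $\binom{W_i\boxtimes W_j}{W_i~W_j}$, whose coefficients span $W_i\boxtimes W_j$. The map $\alpha\mapsto\mc Y_\alpha:=\alpha\mc L_{i,j}$ is an isomorphism $\Hom(W_i\boxtimes W_j,W_k)\simeq\mc V\binom k{i~j}$, and $\mc Y_{\alpha(F\otimes G)}(w,z)=\mc Y_\alpha(Fw,z)G$.

\item Fusion relations correspond to equalities of morphisms:
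\begin{align}\label{dict}
\mc Y_\alpha(w,z)\mc Y_\beta(w',\zeta)=\mc Y_\delta\big(\mc Y_\gamma(w,z-\zeta)w',\zeta\big)\ \ \forall w,w'
\quad\Longleftrightarrow\quad
\alpha(\id\otimes\beta)=\delta(\gamma\otimes\id).
\end{align}

\item The left unit isomorphism corresponds to $Y_i$. The right one corresponds to the \textbf{creation operator} $\mc K_i(w,z)v=e^{zL_{-1}}Y_i(v,-z)w$, of type $\binom{W_i}{W_i~V}$. So the triangle axiom reads
\begin{align}\label{triangle}
\mc L_{i,j}(w,z)Y_j(v,\zeta)=\mc L_{i,j}\big(\mc K_i(w,z-\zeta)v,\zeta\big).
\end{align}
\end{itemize}

\subsection{Adjoint intertwining operators and the form $\Lambda$}

Inner products are linear in the first variable. A \textbf{unitary VOA} $V$ \cite{DL14,CKLW18} has an inner product with $\bk{\Omega|\Omega}=1$ and an antiunitary involutive antilinear automorphism $\Theta$ such that
\begin{align}\label{unitary}
\bk{Y_i(v,z)w|w'}=\bk{w|Y_i(e^{zL_1}(-z^{-2})^{L_0}\Theta v,z^{-1})w'}
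\end{align}
holds for $W_i=V$. A module with an inner product satisfying \eqref{unitary} is a \textbf{unitary module}. Orthogonal complements of its submodules are submodules. A morphism $F$ between unitary modules has an adjoint morphism $F^*$, defined on each weight space. If $F$ is surjective, then $FF^*$ is positive and invertible.

For unitary $W_i$, the map $w\mapsto\ovl w:=\bk{\cdot|w}$ is an antilinear bijection $W_i\to W_{\ovl i}$. The map $v\mapsto\ovl{\Theta v}$ is an isomorphism from the module $V$ to its contragredient. An intertwining operator $\mc Y$ of type $\binom k{i~j}$ among unitary modules has an \textbf{adjoint} $\mc Y^\dagger$ of type $\binom j{\ovl i~k}$ \cite[section 1.3]{Gui19a}, given by
\begin{align}\label{adjoint}
\bk{\mc Y^\dagger(\ovl w,z)x|y}=\bk{x|\mc Y(e^{zL_1}(e^{-\im\pi}z^{-2})^{L_0}w,z^{-1})y}.
\end{align}
We define $\alpha^\dagger$ by $\mc Y_{\alpha^\dagger}=\mc Y_\alpha^\dagger$. Clearly $\alpha^\dagger=0$ only if $\alpha=0$. The operator $\mc K_i^\dagger$ is the \textbf{annihilation operator} of $W_i$ (cf.\ \cite[(1.44)]{Gui19a}), and we denote its morphism by $\ev_i:W_{\ovl i}\boxtimes W_i\to V$.

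Suppose that $V$ is regular and unitary and that all its modules are unitarizable. Fix unitary structures on the $W_t$, $t\in\mc E$. For unitary $W_i,W_j$, realize the fusion product as
\begin{align*}
W_i\boxtimes W_j=\bigoplus_{t\in\mc E}\mc V\tbinom t{i~j}^*\otimes W_t,\qquad
\mc L_{i,j}=\sum_t\sum_\alpha\check{\mc Y}^\alpha\otimes\mc Y_\alpha,
\end{align*}
where $\mc Y_\alpha$ runs over a basis of $\mc V\binom t{i~j}$ and $\check{\mc Y}^\alpha$ over the dual basis.

\begin{df}[\cite{Gui19b}]
The \textbf{invariant sesquilinear form} $\Lambda$ on the spaces $\mc V\binom t{i~j}^*$ is the unique one such that, for all $w_1,w_2\in W_i$,
\begin{align}\label{Lambda}
Y_j\big(\mc K_i^\dagger(\ovl{w_2},z-\zeta)w_1,\zeta\big)=\sum_t\sum_{\alpha,\beta}\Lambda(\check{\mc Y}^\alpha|\check{\mc Y}^\beta)\,\mc Y_\beta^\dagger(\ovl{w_2},z)\mc Y_\alpha(w_1,\zeta).
\end{align}
Tensoring with the inner products of the $W_t$ gives a form on $W_i\boxtimes W_j$, also called $\Lambda$.
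\end{df}

We need this definition in a basis-free form. Choose \emph{any} unitary structure on $W_i\boxtimes W_j$ and write $\Lambda=\bk{T\cdot|\cdot}$, where $T$ is a module endomorphism. By Schur's lemma, the chosen structure comes from inner products on the spaces $\mc V\binom t{i~j}^*$. Take the $\check{\mc Y}^\alpha$ orthonormal for these. Then
\begin{align*}
T(\check{\mc Y}^\alpha\otimes x)=\sum_\beta\Lambda(\check{\mc Y}^\alpha|\check{\mc Y}^\beta)\,\check{\mc Y}^\beta\otimes x,\qquad
\mc L_{i,j}^\dagger(\ovl w,z)(\check{\mc Y}^\beta\otimes x)=\mc Y_\beta^\dagger(\ovl w,z)x.
\end{align*}
So \eqref{Lambda} says that $T$ is the unique endomorphism satisfying
\begin{align}\label{T}
\mc L_{i,j}^\dagger(\ovl{w_2},z)\,T\,\mc L_{i,j}(w_1,\zeta)=Y_j\big(\mc K_i^\dagger(\ovl{w_2},z-\zeta)w_1,\zeta\big).
\end{align}
This description applies to any realization of the fusion product. Since $\mc K_i^\dagger$ vanishes between mutually orthogonal submodules of $W_i$, the form $\Lambda$ is additive under orthogonal decompositions of $W_i$. It therefore suffices to test positivity for irreducible $W_i$.

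From now on $V$ is completely unitary, and each fusion product over $V$ is given the inner product $\Lambda$, so that $T=\id$ for $V$.

\begin{lm}\label{bend}
Let $W_i,W_j,W_k$ be unitary $V$-modules. The linear map
\begin{align*}
\bend:\Hom(W_k,W_i\boxtimes W_j)\to\Hom(W_{\ovl i}\boxtimes W_k,W_j),\qquad
\bend(F)=(\ev_i\otimes\id_j)(\id_{\ovl i}\otimes F)
\end{align*}
is injective, and $\bend(\alpha^*G)=\alpha^\dagger(\id_{\ovl i}\otimes G)$ for all morphisms $\alpha:W_i\boxtimes W_j\to W_l$ and $G:W_k\to W_l$ with $W_l$ unitary.
\end{lm}

\begin{proof}
By \eqref{dict} and \eqref{T} with $T=\id$, the morphism of $\mc L_{i,j}^\dagger$ is $\ev_i\otimes\id_j$. As $\mc Y_\alpha=\alpha\mc L_{i,j}$, formula \eqref{adjoint} gives $\mc Y_\alpha^\dagger(\ovl w,z)G=\mc L_{i,j}^\dagger(\ovl w,z)\alpha^*G$. This is the stated identity. In particular $\bend(F)=(F^*)^\dagger$, which vanishes only if $F=0$.
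\end{proof}

\section{Unitary VOA extensions and their representations}

\subsection{The morphisms associated to an extension}

Fix a CFT-type \textbf{unitary extension} $U$ of $V$. This is a unitary VOA containing $V$ as a subalgebra with the same conformal vector, whose inner product restricts to that of $V$. We write $W_a$ for $U$ as a module, and $Y_U$ for its vertex operator. The symbols $\boxtimes$, $\otimes$, $\ev$ and $\bend$ always refer to $V$.

The operator $\Theta_U$ extends $\Theta_V$. Indeed, for $v,v'\in V$, equation \eqref{unitary} shows that $\bk{\Theta_Uv|v'}$ and $\bk{\Theta_Vv|v'}$ are both the constant term of $\bk{\Omega|Y(e^{zL_1}(-z^{-2})^{L_0}v,z^{-1})v'}$. So $\Theta_Vv$ is the orthogonal projection of $\Theta_Uv$ onto $V$. The two vectors have the same norm, so they are equal. Consequently, unitary $U$-modules are unitary $V$-modules. Every $U$-intertwining operator is a $V$-intertwining operator, and its adjoint \eqref{adjoint} is the same in both senses.

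For a $U$-module $W_i$, the vertex operator and the creation operator $\mc K_i^U$ define $V$-module morphisms
\begin{align*}
\lambda_i:W_a\boxtimes W_i\to W_i,\qquad\rho_i:W_i\boxtimes W_a\to W_i.
\end{align*}
Both are surjective, as one sees by inserting $\Omega$. By skew-symmetry $\lambda_a=\rho_a$; we call this morphism $\mu$. Associativity of vertex operators \cite{FHL93} and \eqref{dict} give
\begin{align}\label{assoc}
\lambda_i(\id_a\otimes\lambda_i)=\lambda_i(\mu\otimes\id_i).
\end{align}

Identify $W_a$ with $W_{\ovl a}$ through $u\mapsto\ovl{\Theta u}$. Then \eqref{unitary} says that a unitary $V$-module structure on $W_i$ is a unitary $U$-module structure if and only if $\lambda_i^\dagger=\lambda_i$. In particular $\mu^\dagger=\mu$. Let $\iota:V\to U$ be the inclusion. The creation operator of the $V$-module $W_a$ is $Y_U(u,z)\iota$, whose adjoint is $\iota^*Y_U(u,z)$. Hence, using \eqref{assoc} for $i=a$,
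\begin{align}\label{eva}
\ev_a=\iota^*\mu,\qquad\ev_a(\id_a\otimes\mu)=\ev_a(\mu\otimes\id_a).
\end{align}

\subsection{Unitarizability and regularity}

\begin{thm}\label{modules}
Let $W_i$ be a $U$-module. Choose a unitary $V$-module structure $\bk{\cdot|\cdot}$ on it, and set $H=\lambda_i\lambda_i^*$. Then $\bk{H^{-1}\cdot|\cdot}$ is a unitary $U$-module structure on $W_i$.
\end{thm}

\begin{proof}
Write $\lambda=\lambda_i$. Since $\lambda$ is surjective, $H$ is positive and invertible. By \eqref{adjoint}, the operator $Y_i^\dagger=\mc Y_{\lambda^\dagger}$ satisfies
\begin{align*}
\ovl{Y_i^\dagger(u,z)w}=Y_{\ovl i}(\Theta u,z)\ovl w\qquad(u\in U,\ w\in W_i),
\end{align*}
where $Y_{\ovl i}$ is the vertex operator of the contragredient $U$-module. As $\Theta$ is an antilinear automorphism, $Y_i^\dagger$ is a second $U$-module structure on the $V$-module $W_i$. So $\lambda^\dagger$ also satisfies \eqref{assoc}. Using this, lemma \ref{bend} and \eqref{eva}, we get
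\begin{align*}
\bend(\lambda^*\lambda^\dagger)
&=\lambda^\dagger(\id_a\otimes\lambda^\dagger)=\lambda^\dagger(\mu\otimes\id_i)\\
&=(\ev_a\otimes\id_i)(\mu\otimes\lambda^*)\\
&=(\ev_a\otimes\id_i)(\id_a\otimes\mu\otimes\id_i)(\id_a\otimes\id_a\otimes\lambda^*)
=\bend\big((\mu\otimes\id_i)(\id_a\otimes\lambda^*)\big).
\end{align*}
Thus $\lambda^*\lambda^\dagger=(\mu\otimes\id_i)(\id_a\otimes\lambda^*)$. Composing with $\lambda$ and using \eqref{assoc} gives $H\lambda^\dagger=\lambda(\id_a\otimes H)$, that is, $H^{-1}Y_i(u,z)=Y_i^\dagger(u,z)H^{-1}$. Therefore
\begin{align*}
\bk{H^{-1}Y_i(u,z)w|w'}=\bk{H^{-1}w|Y_i(e^{zL_1}(-z^{-2})^{L_0}\Theta u,z^{-1})w'},
\end{align*}
which is \eqref{unitary} for the new inner product.
\end{proof}

\begin{co}\label{regular}
$U$ is regular.
\end{co}

\begin{proof}
Let $W$ be a weak $U$-module and $W_s$ an irreducible $V$-submodule of it. The coefficients of $Y_W(u,z)w$, for $u\in U$ and $w\in W_s$, span a weak $U$-submodule $W'$ \cite[proposition 4.5.6]{LL04}. For each $t\in\mc E$, the map $F\mapsto FY_W(\cdot,z)|_{W_s}$ embeds $\Hom_V(W',W_t)$ into the finite-dimensional space $\mc V\binom t{a~s}$. Since $V$ is regular, $W'$ is a finite direct sum of irreducible $V$-modules. So it is an ordinary $U$-module. By theorem \ref{modules} it is unitarizable, hence completely reducible. The $W_s$ span $W$, so $W$ is a sum, and thus a direct sum, of irreducible ordinary $U$-modules.
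\end{proof}

\section{Fusion products of unitary VOA extensions}

\subsection{Complete unitarity}

By theorem \ref{modules} and corollary \ref{regular}, fusion products and the invariant form $\Lambda_U$ are defined for $U$. Let $W_i,W_j$ be unitary $U$-modules, and let $(W_{ij},\mc L_{i,j}^U)$ be a fusion product over $U$. Give $W_{ij}$ any unitary $U$-module structure, and write $\Lambda_U=\bk{T\cdot|\cdot}$. As a $V$-intertwining operator, $\mc L_{i,j}^U$ equals $\mc Y_\pi$ for a morphism
\begin{align*}
\pi:W_i\boxtimes W_j\to W_{ij}.
\end{align*}
It is surjective because the coefficients of $\mc L_{i,j}^U$ span $W_{ij}$.

\begin{pp}
We have
\begin{gather}
\pi^*T\pi=(\id_i\otimes\lambda_j)(\rho_i^*\otimes\id_j),\label{key}\\
\pi\pi^*T\pi=\pi(\rho_i\rho_i^*\otimes\id_j).\label{key2}
\end{gather}
\end{pp}

\begin{proof}
Equation \eqref{T} for $U$ is a fusion relation among $V$-intertwining operators. By \eqref{dict} it says that $\pi^\dagger(\id_{\ovl i}\otimes T\pi)=\lambda_j(\rho_i^\dagger\otimes\id_j)$. Applying lemma \ref{bend} to both sides gives
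\begin{align*}
\bend(\pi^*T\pi)
=\lambda_j(\ev_i\otimes\id_a\otimes\id_j)(\id_{\ovl i}\otimes\rho_i^*\otimes\id_j)
=\bend\big((\id_i\otimes\lambda_j)(\rho_i^*\otimes\id_j)\big),
\end{align*}
and \eqref{key} follows from the injectivity of $\bend$. In the same way, \eqref{triangle} for $U$ says that $\pi(\id_i\otimes\lambda_j)=\pi(\rho_i\otimes\id_j)$. Composing \eqref{key} with $\pi$ now gives \eqref{key2}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Only the positivity of $T$ remains to be shown. Set $R=\rho_i\rho_i^*$, which is positive and invertible.

First take $W_j=U$, with the fusion product $(W_i,\mc K_i^U)$, so that $\pi=\rho_i$. Then \eqref{key2} reads
\begin{align*}
RT\,e^{zL_{-1}}Y_i(u,-z)w=e^{zL_{-1}}Y_i(u,-z)Rw\qquad(u\in U,\ w\in W_i).
\end{align*}
The constant term for $u=\Omega$ gives $RT=R$, so $T=\id_i$ in this case. Since $R$ commutes with $L_{-1}$, the same equation shows that $R$ commutes with $Y_i(u,z)$ for all $u\in U$.

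Now let $W_j$ be arbitrary. We may assume that $W_i$ is irreducible. By Schur's lemma $R=c_i\id_i$ with $c_i>0$, so \eqref{key2} becomes $\pi\pi^*T\pi=c_i\pi$. As $\pi$ is surjective,
\begin{align}\label{formula}
T=c_i(\pi\pi^*)^{-1},
\end{align}
which is positive and invertible. Hence $\Lambda_U$ is positive definite.
\end{proof}

Observe that $\bk{(\pi\pi^*)^{-1}\cdot|\cdot}$ is the quotient inner product, that is, the one for which $\pi$ maps $(\ker\pi)^\perp$ isometrically onto $W_{ij}$. Likewise, the inner product in theorem \ref{modules} is the quotient inner product for $\lambda_i$.

\subsection{The Q-system and its unitary modules}

Theorem \ref{main2} refers to the unitary tensor structures of $\Repu(V)$ and $\Repu(U)$. So we now use \cite[theorem 7.9]{Gui19b}, stated in the introduction. By theorem \ref{main} it applies to both VOAs.

We recall the non-unitary theory \cite{KO02,HKL15,CKM24}. The triple $A_U=(W_a,\mu,\iota)$ is a commutative algebra in $\Rep(V)$. Write $\beta$ for the braiding. A left $A_U$-module $(W_i,\lambda_i)$ is \textbf{single-valued} if $\lambda_i\beta^2=\lambda_i$, and it then has the right action $\lambda_i\beta$. For a $U$-module this right action is $\rho_i$. A tensor product over $A_U$ is a coequalizer of $\rho_i\otimes\id_j$ and $\id_i\otimes\lambda_j$, with the induced action. The structure isomorphisms for such tensor products are the ones induced from $\Rep(V)$ through the quotient maps.

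\begin{thm}[{\cite[theorem 3.4]{HKL15}, \cite[section 3.4 and theorem 3.65]{CKM24}}]\label{CKM}
The assignment $W_i\mapsto(W_i,\lambda_i)$ identifies $\Rep(U)$ with the category of single-valued left $A_U$-modules. Each $(W_{ij},\pi)$ is a tensor product over $A_U$. With these tensor products, the two categories have the same tensor products of morphisms and the same associativity, unit and braiding isomorphisms.
\end{thm}

The unitary notions are those of \cite{Gui22}. The algebra $A_U$ is a \textbf{Q-system} if $\mu\mu^*$ is a scalar and $\mu^*\mu=(\id_a\otimes\mu)(\mu^*\otimes\id_a)$. The objects of $\Repu(A_U)$ are the single-valued left $A_U$-modules in $\Repu(V)$ that satisfy
\begin{align}\label{Aunitary}
\lambda_i=(\iota^*\mu\otimes\id_i)(\id_a\otimes\lambda_i^*).
\end{align}
Its tensor structure is defined by \textbf{unitary tensor products}. These are the tensor products $(W_{ij},\pi)$ over $A_U$, with $W_{ij}$ in $\Repu(A_U)$, such that
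\begin{align}\label{Atensor}
\pi^*\pi=(\id_i\otimes\lambda_j)(\rho_i^*\otimes\id_j).
\end{align}
Since \eqref{Atensor} fixes $\pi^*\pi$ and $\pi$ is surjective, the canonical isomorphism between any two of them is unitary. The twist of $\Repu(A_U)$ is the canonical one of a unitary braided fusion category.

\begin{proof}[Proof of theorem \ref{main2}]
Take $W_i=W_j=U$ and $\pi=\rho_a=\mu$. In the proof of theorem \ref{main} we found that $T=\id_a$, and that $\mu\mu^*$ is a $U$-module endomorphism of $U$. It is a scalar $d>0$, because it preserves $\mathbb C\Omega$ and $\Omega$ generates $U$. Equation \eqref{key} becomes $\mu^*\mu=(\id_a\otimes\mu)(\mu^*\otimes\id_a)$. So $A_U$ is a Q-system.

By lemma \ref{bend} and \eqref{eva}, condition \eqref{Aunitary} says $\lambda_i=\lambda_i^\dagger$, which means that $W_i$ is a unitary $U$-module. Morphisms and their adjoints are the same linear maps in $\Repu(U)$ and in $\Repu(A_U)$. So these $C^*$-categories coincide. Their objects are also unitary as right modules: for $W_j=U$, equation \eqref{key} reads $\rho_i^*\rho_i=(\id_i\otimes\mu)(\rho_i^*\otimes\id_a)$, and composing with $\id_i\otimes\iota^*$ gives $\rho_i=(\id_i\otimes\iota^*\mu)(\rho_i^*\otimes\id_a)$.

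The tensor product in $\Repu(U)$ is $W_{ij}$ with the inner product $\Lambda_U$. For this choice $T=\id$, so \eqref{key} is exactly \eqref{Atensor}. Thus the fusion products of $\Repu(U)$ are unitary tensor products over $A_U$. By theorem \ref{CKM}, the two categories are then the same braided $C^*$-tensor category. Finally, $\Repu(U)$ is a unitary modular tensor category, and a unitary braided fusion category has only one unitary ribbon structure, the canonical one \cite[theorem 3.5]{Gal14}. Hence the twists agree as well.
\end{proof}

We close by computing the constant in \eqref{formula}; compare \cite[proposition 3.3]{Gui22}.

\begin{co}
Let $\mu\mu^*=d\,\id_a$. For all unitary $U$-modules $W_i,W_j$, the form $\Lambda_U$ on their fusion product over $U$ is $d$ times the quotient of the form $\Lambda$ on their fusion product over $V$.
\end{co}

\begin{proof}
For the pair $(U,W_i)$, take the fusion product $(W_i,Y_i)$, so that $\pi=\lambda_i$. Equation \eqref{T} with $T=\id_i$ is the associativity of $Y_i$, so it holds. Hence \eqref{key2} gives $\lambda_i\lambda_i^*=d\,\id_i$. Since $\rho_i=\lambda_i\beta$ and $\beta$ is unitary, also $\rho_i\rho_i^*=d\,\id_i$. Now \eqref{key2} for the pair $(W_i,W_j)$ gives $T=d(\pi\pi^*)^{-1}$.
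\end{proof}

\end{document}
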